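\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\SW}{\mathrm{SWAP}}
\newcommand{\CN}{\mathrm{CNOT}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\su}{\mathfrak{su}}

\title{Tight bounds on the Universality of the\\ Quantum Approximate Optimization Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For Lloyd's QAOA on a line of $n$ qubits, $n$ odd, we show that any circuit of $m$ two-qubit gates on arbitrary pairs is realized exactly, without ancillas, by $O(n+m\log n)$ alternations. Earlier bounds charge $O(n)$ for each gate. Nearest-neighbor circuits need only $O(n+m)$ alternations, which is optimal for $m\le 4^n$. It follows that QAOA becomes universal at sequence length $\Theta(4^n)$.
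\end{abstract}

\section{Introduction}

QAOA, due to Farhi, Goldstone and Gutmann \cite{fgg}, alternates the evolutions of two fixed Hamiltonians $H_z$ and $H_x$. Lloyd \cite{lloyd} proposed a pair on a line of qubits that supports universal computation. Morales, Biamonte and Zimbor\'as \cite{mbz} proved with Lie algebras that this pair approximates every unitary when $n$ is odd, showed that a mirror symmetry prevents this when $n$ is even, and left the sequence length open. Aguma \cite{aguma} gave a bound of $O(n)$ for each gate of a universal set, the long-range CNOT being the most expensive, and suggested a matching lower bound. His argument counts commutators and does not track the error made in realizing them.

A linear price per gate is also found in the wider work on global control. Raussendorf \cite{rauss} spends $O(n)$ pulses per gate on a chain of $4n+2$ qubits, and Fitzsimons and Twamley \cite{ft} use a related mirror construction. Menta et al.\ \cite{menta} remove all auxiliary qubits by carrying the data around a ring to one controlled site, which takes order $n$ steps for a distant qubit. Pattison, Haah and Preskill \cite{php} note that a one-dimensional memory tape has linear overhead although addressing forces only a logarithmic one. They obtain polylogarithmic overhead by passing to a random-access layout. For an arbitrary unitary, gate-by-gate synthesis takes $O(4^n)$ times the price of a gate (see Tsvelikhovskiy \cite{tsv}), which here means $O(n4^n)$. Lloyd and Maity \cite{lm} obtain $O(4^n)$ for generic pairs of Hamiltonians, but only near the identity. We show that Lloyd's line, with no added qubits or controls, avoids the linear overhead.

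\subsection{Research Question}

Let $n=2N+1\ge5$. Lloyd's Hamiltonians are
\[
H_x=\sum_{j=1}^n X_j,\qquad
H_z=\omega_AH_A+\omega_BH_B+\gamma_{AB}H_{AB}+\gamma_{BA}H_{BA},
\]
where
\[
H_A=\sum_{j=1}^N Z_{2j},\quad H_B=\sum_{j=0}^N Z_{2j+1},\quad
H_{AB}=\sum_{j=1}^N Z_{2j}Z_{2j+1},\quad H_{BA}=\sum_{j=1}^N Z_{2j-1}Z_{2j}.
\]
We call the pairs $(2j,2j+1)$ the $AB$ bonds and the pairs $(2j-1,2j)$ the $BA$ bonds. The four real coefficients are fixed and satisfy
\begin{equation}\label{cond}
\omega_A\,\omega_B\,(\omega_A^2-\omega_B^2)\ne0,\qquad
\gamma_{AB}\,\gamma_{BA}\,(\gamma_{AB}^2-\gamma_{BA}^2)\ne0 .
\end{equation}
This includes Lloyd's rationally independent coefficients, and all those of \cite{mbz} with $\omega_A\omega_B\neq0$.\footnote{The condition $\omega_A\omega_B\ne0$ is necessary. If $\omega_A=0$, then $\Lambda=\prod_{j\text{ odd}}Y_j\prod_{j\text{ even}}Z_j$ anticommutes with the real matrices $H_x$ and $H_z$, so every QAOA sequence $U$ satisfies $\Lambda U\Lambda=\overline U$. For $\omega_B=0$, exchange odd and even.}

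A \emph{sequence of length $p$}, that is, with $p$ alternations, is a product
\[
e^{-i\beta_pH_x}e^{-i\alpha_pH_z}\cdots e^{-i\beta_1H_x}e^{-i\alpha_1H_z},
\qquad \alpha_t,\beta_t\in[0,2\pi].
\]
Unitaries and states are identified up to a phase, and distance means operator-norm distance minimized over the phase. Let $p(U)$ be the least length of a sequence \emph{equal} to $U$. How does $p(U)$ depend on the circuit size of $U$, and at what length does QAOA reach all of $U(2^n)$?

\begin{theorem}\label{upper}
Assume \eqref{cond}. With constants that depend only on the four coefficients:
\begin{enumerate}
\item[(a)] If $U$ is a product of $m$ two-qubit gates on arbitrary pairs, then $p(U)=O(n+m\log n)$.
\item[(b)] If each of these gates acts on neighboring qubits, then $p(U)=O(n+m)$.
\item[(c)] Every $U\in U(2^n)$ has $p(U)=O(4^n)$. Every state is prepared exactly from $|+\rangle^{\otimes n}$ by a sequence of length $O(2^n)$.
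\end{enumerate}
If the gates in (a) or (b) come from a fixed finite set, the angles can be taken from a finite set independent of $n$ and $m$.
\end{theorem}

\begin{theorem}\label{lower}
The following hold for all coefficients, also when angles outside $[0,2\pi]$ are allowed.
\begin{enumerate}
\item[(a)] A sequence at distance less than $1/2$ from $\CN_{1,n}$ has length at least $n-1$.
\item[(b)] If sequences of length $p$ approximate every nearest-neighbor circuit of $m\ge1$ gates to arbitrary precision, then $p=\Omega(n+\min(m,4^n))$.
\item[(c)] If they approximate every unitary to arbitrary precision, then $p\ge(4^n-1)/5$. If they approximate every state from $|+\rangle^{\otimes n}$ to arbitrary precision, then $p\ge(2^{n+1}-2)/5$.
\item[(d)] For each fixed $k\geq1$ there is a finite gate set with the following property. If the angles are confined to a fixed finite set and $1\le m\le n^k$, then some circuit of at most $m$ gates needs length $\Omega(n+m\log n)$ to be approximated to distance less than $1/2$.
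\end{enumerate}
\end{theorem}

\section{Proof}

\subsection{Method}

We first build a few operations, called moves, exactly and with a number of alternations independent of $n$. Two layers of swaps then turn the line into a circular tape that can be rotated past a work site at its end, as in the transport schemes of \cite{lloyd93,menta}. On a single tape, fetching a qubit takes order $n$ steps.

The main new step is to get two tapes from the same $n$ qubits. Each qubit consists of two Majorana operators, and these form two rings that can be rotated independently. With two rings we can collect an arbitrary subset of the first $L$ qubits at the end of the line in $O(L)$ moves in total. A halving recursion then gives logarithmic overhead, in the spirit of the two-tape simulations of Hennie and Stearns \cite{hs} and Pippenger and Fischer \cite{pf}. The lower bounds use standard light-cone, dimension and counting arguments.

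We use one result on circuit synthesis, due to Bergholm et al.\ \cite{berg}:
\begin{quote}
(S) On a line of $k$ qubits without ancillas, every unitary is a product of $O(4^k)$ one-qubit gates and nearest-neighbor CNOTs, and any state can be mapped to any other by $O(2^k)$ such gates.
\end{quote}

\subsection{Long-range circuits}

This section proves Theorem~\ref{upper}.

\subsubsection{Step 1: Generate the moves exactly from $H_z$ and $H_x$}

The first lemma is a version of the bounded-generation arguments of control theory \cite{js,dal}. Its words contain no inverses of elements of $S$, which matters because we cannot run $H_z$ backwards.

\begin{lemma}\label{gen}
Let $G=SU(d_1)\times SU(d_2)$, and let $\xi$ be an element of its Lie algebra with both components nonzero. Suppose that $S\subseteq G$ and $e^{\mathbb R\xi}$ together generate a dense subgroup. Then there is a $k$ such that every element of $G$ is a product of at most $k$ elements of $S\cup e^{\mathbb R\xi}$.
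\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of all finite products of such elements. A closed subsemigroup of a compact group is a group, so $\Sigma$ is dense in $G$.

The span of $\Ad(G)\xi$ is an ideal that projects nontrivially to both simple factors, so it is the whole Lie algebra. Choose $h_1,\dots,h_D\in G$ such that the $\Ad(h_i)\xi$ form a basis. By density, choose $s_1,\dots,s_D\in\Sigma$ with each $s_1\cdots s_i$ so close to $h_i$ that the $\Ad(s_1\cdots s_i)\xi$ still form a basis. Up to right translation, these vectors are the partial derivatives at $0$ of
\[
(\beta_1,\dots,\beta_D)\mapsto s_1e^{\beta_1\xi}\cdots s_De^{\beta_D\xi}.
\]
So the image of this map contains a nonempty open set $\mathcal O$, whose elements are words of bounded length. For every $h\in G$ the open set $h\mathcal O^{-1}$ meets $\Sigma$. Hence the sets $s\mathcal O$ with $s\in\Sigma$ cover $G$, and a finite subcover gives $k$.
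\end{proof}

We omit factors of $i$ when listing elements of a Lie algebra, and we use the following fact.
\begin{quote}
(F) If $\lambda^2$ and $\mu^2$ are nonzero and distinct, then $(X,X)$ and $(\lambda Z,\mu Z)$ generate $\su(2)\oplus\su(2)$.
\end{quote}
Indeed, commuting $(X,X)$ twice with $(\lambda Z,\mu Z)$ gives a multiple of $(\lambda^2X,\mu^2X)$, hence $(X,0)$ and $(0,X)$. Commuting these with $(\lambda Z,\mu Z)$ gives $(Y,0)$ and $(0,Y)$.

A \emph{move} is any of the following unitaries:
\begin{enumerate}
\item[(M1)] a one-qubit gate $u$ on every even qubit together with a one-qubit gate $v$ on every odd qubit;
\item[(M2)] $\exp(i\phi\sum P_jP_{j+1})$, where $\phi\in\mathbb R$, $P\in\{X,Y,Z\}$, and the sum runs over all $AB$ bonds or over all $BA$ bonds;
\item[(M3)] a swap on every $AB$ bond, or a swap on every $BA$ bond;
\item[(M4)] an arbitrary unitary on qubits $1,2,3,4$.
\end{enumerate}

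\begin{lemma}\label{moves}
There is a constant $C$, depending only on the coefficients, such that every move equals a sequence of length at most $C$. For a given move, the angles do not depend on $n$.
\end{lemma}

\begin{proof}
Call a family of unitaries \emph{cheap} if it has this property for some constant. Products of boundedly many cheap unitaries are cheap. All $e^{-i\beta H_x}$ are cheap, by periodicity.

Put $H_1=\omega_AH_A+\omega_BH_B$ and $H_2=H_z-H_1$. The pulse $F=e^{-i\pi H_x/2}$ is $X^{\otimes n}$ up to a phase. It anticommutes with $H_1$ and commutes with $H_2$, so
\begin{equation}\label{echo}
e^{-isH_z}\,F\,e^{-is'H_z}\,F=e^{-i(s-s')H_1-i(s+s')H_2}.
\end{equation}
For bounded $s,s'\ge0$ this is cheap, because a long pulse can be cut into pieces of duration at most $2\pi$. Take $s+s'=\tau:=\pi/|\gamma_{BA}|$, which makes the $H_{BA}$ factor a scalar. With $\theta=\tau\gamma_{AB}$ and $E=e^{-i\theta H_{AB}}$, we find that
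\[
D_a=e^{-iaH_1}E\quad\text{is cheap for } |a|\le\tau .
\]

\emph{The inverse of $E$ is cheap.} If $\theta/\pi$ is rational, then $E^{-1}$ is a fixed positive power of $E=D_0$. Otherwise let $G=SU(2)\times SU(4)$ act by $(v,w)\mapsto v\otimes w^{\otimes N}$, with $v$ on qubit $1$ and $w$ on each $AB$ bond. Then $H_x$, $H_1$ and $H_{AB}$ are the images of
\[
(X,\;X\otimes I+I\otimes X),\qquad
(\omega_BZ,\;\omega_AZ\otimes I+\omega_BI\otimes Z),\qquad
(0,\;Z\otimes Z).
\]
So $e^{-i\beta H_x}$ and $D_a$ are the images of elements $e^{\beta\xi}$ and $d_a$ of $G$ that do not depend on $n$.

Consider the Lie algebra of the closed subgroup generated by these elements. It contains the first displayed element. It contains the second because the subgroup contains $d_ad_0^{-1}$. It contains the third because the powers of $d_0$ are dense in the corresponding circle. By (F) it contains $(0,P\otimes I)$ and $(P,I\otimes P)$ for $P\in\{X,Y,Z\}$. Repeated commutators of these with $(0,Z\otimes Z)$ give all nine elements $(0,P\otimes P')$, which generate $0\oplus\su(4)$. Subtracting $(0,I\otimes P)$ from $(P,I\otimes P)$ then gives $(P,0)$. So the closed subgroup is $G$. By Lemma~\ref{gen}, $d_0^{-1}$ is a fixed word in the $d_a$ and $e^{\beta\xi}$, and the image of this word is $E^{-1}$.

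(M1). Now $e^{-iaH_1}=D_aE^{-1}$ is cheap for $|a|\le\tau$. Let $SU(2)\times SU(2)$ act as in (M1). Then $H_x$ and $H_1$ are the images of $(X,X)$ and $(\omega_AZ,\omega_BZ)$, so (F) and Lemma~\ref{gen} apply.

(M2). For even $j$ put
\[
\Pi_j^\pm=\tfrac12(I\pm Z_{j-1}Z_{j+1}),\qquad
\tilde X_j=X_j,\quad \tilde Y_j=Y_jZ_{j+1},\quad \tilde Z_j=Z_jZ_{j+1}.
\]
Both neighbors of $j$ exist because $n$ is odd. The last three operators obey the Pauli relations and commute with the projectors $\Pi_j^\pm$. Operators belonging to different even $j$ commute. Therefore
\[
(P,0)\mapsto\sum_{j\text{ even}}\Pi_j^+\tilde P_j,\qquad
(0,P)\mapsto\sum_{j\text{ even}}\Pi_j^-\tilde P_j
\]
defines a representation of $SU(2)\times SU(2)$. In it, $\sum_{j\text{ even}}X_j$, $H_{AB}$ and $H_{BA}$ are the images of $(X,X)$, $(Z,Z)$ and $(Z,-Z)$. Hence $H_2$ is the image of
\[
\big((\gamma_{AB}+\gamma_{BA})Z,\;(\gamma_{AB}-\gamma_{BA})Z\big),
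\]
and by \eqref{cond} these two coefficients have nonzero, distinct squares. The $X$ rotations of the even qubits are cheap by (M1), and $e^{-i\phi H_2}$ is cheap for $0\le\phi\le1$ by \eqref{echo}. By (F) and Lemma~\ref{gen}, the whole image of the representation is cheap. This gives (M2) for $P=Z$, and conjugation by (M1) gives $P=X,Y$.

(M3). This follows from (M2), since $\SW=e^{i\pi(X\otimes X+Y\otimes Y+Z\otimes Z)/4}$ up to a phase and the three terms commute.

(M4). Up to a phase, $e^{i\pi H_{AB}/2}=Z_2\cdots Z_n$. Multiplying by $Z^{\otimes n}$ shows that $Z_1$ is cheap. Conjugation by (M1) gives every half-turn of qubit $1$, and every rotation is a product of two half-turns. Conjugation by at most three moves (M3) gives all one-qubit gates on qubits $2,3,4$. For $j\le3$, let $H\in\{H_{AB},H_{BA}\}$ contain $Z_jZ_{j+1}$. Then
\[
e^{i\phi H}X_je^{-i\phi H}X_j=e^{2i\phi Z_jZ_{j+1}},
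\]
which for $\phi=\pi/8$ is a CNOT up to one-qubit gates. Apply (S) with $k=4$.
\end{proof}

Let $\cost(U)$ be the least number of moves whose product is $U$. The inverse of a move is a move, so $\cost(U^\dagger)=\cost(U)$. By Lemma~\ref{moves}, $p(U)\le C\cost(U)$, and from now on we count moves.

\subsubsection{Step 2: Represent the line as a ring}

Give qubit $j$ the \emph{position} $\rho(j)\in\{-N,\dots,N\}\cong\mathbb Z_n$ defined by
\[
\rho(2r)=r,\qquad \rho(2r+1)=-r .
\]
Thus $|\rho(j)|=\lfloor j/2\rfloor$, and the positions $-1,0,1,2$ belong to the qubits $3,1,2,4$. The $AB$ bonds join $r$ to $-r$, and the $BA$ bonds join $r$ to $1-r$. In each case the one unpaired qubit sits at the fixed point of the reflection modulo $n$. So the $AB$ swaps followed by the $BA$ swaps form a unitary $R$, of cost at most $2$, that shifts every position by $+1$.

For any unitaries $T,G_1,\dots,G_k$ and integers $r_1,\dots,r_k$,
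\begin{equation}\label{tel}
(T^{r_k}G_kT^{-r_k})\cdots(T^{r_1}G_1T^{-r_1})
=T^{r_k}\,G_k\,T^{r_{k-1}-r_k}\cdots T^{r_1-r_2}\,G_1\,T^{-r_1}.
\end{equation}
The right side contains $|r_1|+\sum_t|r_{t+1}-r_t|+|r_k|$ factors $T^{\pm1}$. We call this number the \emph{travel} of $(r_t)$. A monotone sequence in $[-M,M]$ has travel at most $4M$.

\begin{lemma}\label{ring}
A circuit of $k$ gates, of which the $t$-th acts on positions $r_t$ and $r_t+1$, has cost $O(k+\mathrm{travel})$. In particular, a layer of one-qubit gates on the first $L$ qubits has cost $O(L)$, and so does a single swap of two of these qubits.
\end{lemma}

\begin{proof}
The $t$-th gate is $R^{r_t}G_tR^{-r_t}$ with $G_t$ a gate on qubits $1,2$, so \eqref{tel} applies. The first $L$ qubits have positions in $[-L/2,L/2]$. A layer of one-qubit gates is applied in one sweep of this interval. A swap is a product of swaps of adjacent positions, made in one sweep out and one sweep back.
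\end{proof}

\subsubsection{Step 3: Split the ring into two independent rings}

The Jordan--Wigner Majorana operators
\[
x_j=Z_1\cdots Z_{j-1}X_j,\qquad y_j=Z_1\cdots Z_{j-1}Y_j
\]
square to $I$, anticommute pairwise, and satisfy
\begin{equation}\label{jw}
x_jy_j=iZ_j,\qquad y_jx_{j+1}=iX_jX_{j+1},\qquad x_jy_{j+1}=-iY_jY_{j+1}.
\end{equation}
Relabel them by position:
\[
(f_{\rho(j)},\,g_{\rho(j)})=
\begin{cases}(x_j,y_j)&\text{if $j$ is odd},\\ (y_j,x_j)&\text{if $j$ is even}.\end{cases}
\]
By \eqref{jw}, up to factors $\pm i$:
\begin{itemize}
\item on the $AB$ bond at positions $r,-r$, we have $XX=f_rf_{-r}$ and $YY=g_rg_{-r}$;
\item on the $BA$ bond at positions $r,1-r$, we have $YY=f_rf_{1-r}$ and $XX=g_rg_{1-r}$.
\end{itemize}
This is the known splitting of the free-fermion $XY$ chain \cite{lsm} into two commuting chains (see, for example, \cite{jpv}).

If $c,c'$ are distinct Majorana operators, conjugation by $e^{\pm\pi cc'/4}$ exchanges them up to signs and fixes all the others. Signs will not matter below. Define
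\[
T_f=e^{\frac{i\pi}4\sum_{BA}YY}\,e^{\frac{i\pi}4\sum_{AB}XX},\qquad
T_g=e^{\frac{i\pi}4\sum_{BA}XX}\,e^{\frac{i\pi}4\sum_{AB}YY},\qquad
J=e^{\frac{i\pi}4Z_1}.
\]
Each has cost at most $2$. Composing the two reflections as in Step 2 gives
\[
T_ff_rT_f^\dagger=\pm f_{r+1},\qquad T_fg_rT_f^\dagger=g_r,
\]
and the same holds for $T_g$ with $f$ and $g$ interchanged. The unitaries $T_f$ and $T_g$ commute, since they are even polynomials in disjoint sets of Majorana operators. The unitary $J$ exchanges $f_0$ and $g_0$.

\begin{lemma}\label{two}
Let $1\le M\le N$, and let $r_1,\dots,r_k$ and $s_1,\dots,s_k$ be strictly monotone integer sequences in $[-M,M]$. There is a Clifford unitary of cost $O(M)$ that, by conjugation and up to signs, exchanges $f_{r_t}$ with $g_{s_t}$ for every $t$ and fixes all other Majorana operators.
\end{lemma}

\begin{proof}
The unitary $T_f^{r_t}T_g^{s_t}JT_g^{-s_t}T_f^{-r_t}$ performs the $t$-th exchange. Since $T_f$ and $T_g$ commute, the product over $t$ telescopes as in \eqref{tel}. It has $k\le2M+1$ factors $J$, at most $4M$ factors $T_f^{\pm1}$ and at most $4M$ factors $T_g^{\pm1}$.
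\end{proof}

\subsubsection{Step 4: Perform many long-range swaps for the price of one}

\begin{lemma}\label{key}
If $1\le a_1<\dots<a_k<b_1<\dots<b_k\le L\le n$, then $\prod_{t=1}^k\SW_{a_t,b_t}$ has cost $O(L)$, uniformly in $k$.
\end{lemma}

\begin{proof}
Let $M=\lfloor L/2\rfloor$. If $M<50$, perform the swaps one at a time by Lemma~\ref{ring}. Otherwise perform the first swap by that lemma and remove it from the list. No remaining swap involves qubit $1$, and no remaining $a_t$ is adjacent to a remaining $b_s$. For $j\ge2$, let $j'$ be the other end of the $AB$ bond containing $j$, so that $\rho(j')=-\rho(j)$.

\emph{Making room.} Cut $\{1,\dots,M\}$ into at most $20$ intervals, each with at most $\ell=\lceil M/20\rceil$ elements. Classify the swaps by the signs of $\rho(a_t)$ and $\rho(b_t)$, and by the intervals containing $|\rho(a_t)|$ and $|\rho(b_t)|$. There are at most $1600$ classes and the swaps commute, so it suffices to treat one class. Renumber its swaps $1,\dots,k$ in their original order. Then $k\le\ell$.

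The $a_t$ now have equal parity, so they lie on different $AB$ bonds. The same is true of the $b_t$, and no $a_t$ shares a bond with a $b_s$. Hence the $4k$ qubits $a_t,a_t',b_t,b_t'$ are distinct. Their positions
\[
r_t^{(1)}=\rho(a_t),\quad r_t^{(2)}=-\rho(a_t),\quad
r_t^{(3)}=\rho(b_t),\quad r_t^{(4)}=-\rho(b_t)
\]
form four strictly monotone sequences in $[-M,M]$.

Since $M\ge50$, we have $14\ell\le0.7M+14\le M$. Deleting the two intervals of the class from $\{1,\dots,M\}$ therefore leaves at least $12\ell$ positions, in at most three runs. One of these runs contains an interval $\{w+1,\dots,w+4k\}$, and this interval contains none of the $r_t^{(i)}$.

\emph{Removing the strings.} The operator $X_j$ is a long product of Majorana operators. Pairing each qubit with a neighbor is a familiar remedy in computing with fermionic chains (compare \cite{burg}). Here the neighbor may be in any state. Let $V_0$ be $e^{i\pi H_{AB}/4}$ followed by a Hadamard gate on every $a_t'$ and every $b_t'$. By Lemma~\ref{ring} it has cost $O(L)$. For $j\in\{a_t,b_t\}$,
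\[
V_0Z_jV_0^\dagger=Z_j,\qquad V_0X_jV_0^\dagger=-Y_jX_{j'}=iZ_j\,(X_jX_{j'}).
\]
By \eqref{jw}, both right sides are monomials in the four Majorana operators at the positions $\pm\rho(j)$. The swap $\SW_{a_t,b_t}$ is a polynomial in $X_{a_t},Z_{a_t},X_{b_t},Z_{b_t}$. So $V_0\,\SW_{a_t,b_t}V_0^\dagger$ is a polynomial in the eight Majorana operators at the positions $r_t^{(1)},\dots,r_t^{(4)}$.

\emph{Collecting the operators.} Put $s_t^{(i)}=w+4(t-1)+i$. For each $i=1,\dots,4$, apply Lemma~\ref{two} twice:
\begin{itemize}
\item exchange the $f$ at position $r_t^{(i)}$ with the $g$ at position $s_t^{(i)}$, for all $t$;
\item exchange the $g$ at position $r_t^{(i)}$ with the $f$ at position $s_t^{(i)}$, for all $t$.
\end{itemize}
The $8k$ positions $r_t^{(i)},s_t^{(i)}$ are distinct, so these eight rounds move disjoint sets of operators. Let $V$ be $V_0$ followed by the eight rounds. Then $\cost(V)=O(L)$. Moreover, $V\,\SW_{a_t,b_t}V^\dagger$ is a polynomial in the Majorana operators at the four consecutive positions $q_t-1,\dots,q_t+2$, where $q_t=w+4t-2$.

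\emph{One sweep.} Let $T=T_fT_g$ and
\[
G_t=T^{-q_t}\,V\,\SW_{a_t,b_t}V^\dagger\,T^{q_t}.
\]
This Clifford unitary is a polynomial in the Majorana operators at the positions $-1,0,1,2$, that is, in the $x_j,y_j$ with $j\le4$. These act only on qubits $1,\dots,4$, so $G_t$ is a single move. Finally,
\[
\prod_t\SW_{a_t,b_t}=V^\dagger\Big(\prod_tT^{q_t}G_tT^{-q_t}\Big)V .
\]
The sequence $(q_t)$ is increasing and lies in $[1,M]$, so the middle factor has cost $O(M)$ by \eqref{tel}.
\end{proof}

\subsubsection{Step 5: Count the alternations for a whole circuit}

\begin{proof}[Proof of Theorem~\ref{upper}(a)]
Let $K(m)$ be the largest cost of a circuit of at most $m$ two-qubit gates on the first $\min(2m,n)$ qubits. The function $K$ is nondecreasing, and $K(1)\le1$.

Let $U$ be a circuit of at most $m$ gates on the first $L$ qubits. Let $Q$ be the set of qubits it touches, and let $q=|Q|\le\min(2m,L)$. The sets $\{1,\dots,q\}\setminus Q$ and $Q\setminus\{1,\dots,q\}$ have equal size, and the first lies to the left of the second. Let $W$ swap their elements, matched in increasing order. By Lemma~\ref{key}, $\cost(W)=O(L)$. The unitary $WUW$ is a circuit of at most $m$ gates on the first $q$ qubits, and $W^2=I$. Hence
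\begin{equation}\label{gather}
\cost(U)\le K(m)+O(L).
\end{equation}
Now cut a circuit of at most $2m$ gates on the first $\min(4m,n)$ qubits into two halves, and apply \eqref{gather} to each. This gives
\[
K(2m)\le2K(m)+O(\min(m,n)).
\]
Dividing by $2m$ and summing over powers of two, we obtain for every $s$
\[
\frac{K(2^s)}{2^s}\le1+O\Big(\sum_{i\ge0}\min(1,n2^{-i})\Big)=O(\log n).
\]
So $K(m)=O(m\log n)$, and \eqref{gather} with $L=n$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}(b)]
For $n<20$ use part (a). Otherwise let $d=\lfloor n/20\rfloor\ge1$.

We first put the gates in leftmost-first order, a standard ordering in the theory of heaps of pieces \cite{vien}. Call a gate available if all earlier gates that share a qubit with it have been executed, and always execute the leftmost available gate. This does not change the product. Let the $t$-th gate in the new order act on qubits $i_t,i_t+1$.

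If gate $t+1$ was already available at step $t$, then $i_{t+1}\ge i_t$. If not, it shares a qubit with gate $t$, and $i_{t+1}\ge i_t-1$. The decreases of $(i_t)$ therefore sum to at most $m$, and so
\begin{equation}\label{var}
\sum_t|i_{t+1}-i_t|\le n+2m .
\end{equation}
Cut the list into blocks, starting a new block whenever $i_t$ differs by more than $d$ from its first value in the current block. By \eqref{var}, the number of blocks is at most $1+(n+2m)/d=O(1+m/n)$.

A block acts within an interval $\mathcal I$ of at most $2d+2$ qubits. One side of $\mathcal I$ has at least $(n-2d-2)/2\ge4d+4$ qubits, so it contains $|\mathcal I|$ consecutive even qubits. By Lemma~\ref{key}, we can swap $\mathcal I$ with these, in order, at cost $O(n)$. Consecutive even qubits have consecutive positions, so Lemma~\ref{ring} now applies to the block. Afterwards we swap back. The cost of the block is $O(n)$, plus a constant times its number of gates, plus a constant times its share of the sum \eqref{var}. Summing over the blocks gives $O(n+m)$.
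\end{proof}

Part (c) follows from (b) and (S). For the last assertion of the theorem, note that the constructions use only a fixed finite list of global moves, Clifford gates on qubits $1,\dots,4$, and the gates of the given circuit placed on qubits $1,2$. For a finite gate set these are finitely many moves. By Lemma~\ref{moves} they use a finite set of angles independent of $n$ and $m$. This proves Theorem~\ref{upper}.

\subsection{Lower bounds}

This section proves Theorem~\ref{lower}.

\subsubsection{Step 1: Follow the light cone}

Let $U$ be a sequence of length $p$. The terms of $H_z$ commute, so conjugation by $e^{-i\alpha H_z}$ enlarges the support of an operator by at most one qubit on each side. Conjugation by $e^{-i\beta H_x}$ does not enlarge it. Thus $UX_jU^\dagger$ is supported in $[j-p,j+p]$. It is determined by the angles and by the terms of $H_z$ and $H_x$ supported in that interval. Also, if $U$ is at distance less than $1/2$ from $U_0$, then
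\begin{equation}\label{close}
\|UX_jU^\dagger-U_0X_jU_0^\dagger\|<1\qquad\text{for all } j.
\end{equation}

Take $U_0=\CN_{1,n}$, with control $1$, and suppose $p\le n-2$. Then $UX_1U^\dagger$ commutes with $Z_n$, whereas $U_0X_1U_0^\dagger=X_1X_n$ has a commutator of norm $2$ with $Z_n$. This contradicts \eqref{close} and proves (a).

Take instead the one-qubit gate $U_0=Z_N$, and suppose $p\le N-1$. The intervals of radius $p$ around $N$ and $N+2$ both lie inside the line, and the terms supported in them are translates of each other. So $2^{-n}\operatorname{tr}(X_jUX_jU^\dagger)$ has the same value for $j=N$ and $j=N+2$. For $U_0$ the two values are $-1$ and $1$, again contradicting \eqref{close}. Hence $p\ge N$, which gives the term $\Omega(n)$ in (b).

\subsubsection{Step 2: Compare dimensions}

In every alternation, give each of $H_A,H_B,H_{AB},H_{BA},H_x$ its own angle, and add one angle for the global phase. These five operators have integer spectra. So all sequences of length $p$, with all phases, lie in the image of a smooth map from a torus of dimension $5p+1$. This image is compact, so it also contains their limits, and its Hausdorff dimension is at most $5p+1$.

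If the image contains every unitary on the first $k$ qubits, then $5p+1\ge4^k$. If it takes $|+\rangle^{\otimes n}$ to every unit vector, then $5p+1\ge2^{n+1}-1$. Taking $k=n$ proves (c).

By (S) there is a constant $c$ such that $c4^k$ nearest-neighbor gates give every unitary on the first $k$ qubits. For $m\ge4c$, choose the largest $k\le n$ with $c4^k\le m$. This gives $p=\Omega(\min(m,4^n))$, which together with Step 1 proves (b).

\subsubsection{Step 3: Count the sequences over a finite set of angles}

This step is a form of the addressing bound noted in \cite{php}. Fix a circuit of two-qubit gates, say $b$ of them, for the $Z$ gate with $k$ controls. The gate set consists of these gates and CNOT. By (a), we may assume that $n$ is large and $m\ge b$.

Put $m'=\lfloor m/b\rfloor\le n^k$, and apply the controlled gate to $m'$ distinct sets of $k+1$ qubits. The number of choices is
\[
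\binom{\binom n{k+1}}{m'}\ge\Big(\frac{n}{(k+1)^{k+1}}\Big)^{m'} .
\]
Each choice gives a unitary $|z\rangle\mapsto(-1)^{\varphi(z)}|z\rangle$, and different choices give different multilinear polynomials $\varphi$ over $\mathbb F_2$ with $\varphi(0)=0$. The quotient of two such unitaries has both eigenvalues $1$ and $-1$, so their distance is $\sqrt2$. No sequence is therefore within $1/2$ of two of them.

Add $0$ to the allowed angles, so that shorter sequences can be padded, and let $\nu$ be the number of angles. There are at most $\nu^{2p}$ sequences of length $p$. This must be at least the number of choices, so $p=\Omega(m\log n)$. Together with (a), this proves (d).

\section{Conclusion}

Lloyd's QAOA becomes universal at sequence length $\Theta(4^n)$, whether one asks for exact equality or for arbitrary precision. This answers the question of \cite{mbz,aguma} up to a constant factor. One end-to-end CNOT takes $\Theta(n)$ alternations, as suggested in \cite{aguma}, but the linear price is paid only once per circuit. Beyond it, the amortized price is $O(\log n)$ per gate in general and $O(1)$ per gate in a nearest-neighbor circuit.

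We have not optimized the constants. The constant of Lemma~\ref{moves} comes from a compactness argument in groups of fixed dimension and is not explicit. The factor $\log n$ is proved necessary only when the angles come from a fixed finite set and the circuit has polynomial size. Whether arbitrary real angles can remove it remains open.

\begin{thebibliography}{99}
\bibitem{aguma} J. C. Aguma, An upper bound on the universality of the quantum approximate optimization algorithm, arXiv preprint, April 2021.
\bibitem{berg} V. Bergholm, J. J. Vartiainen, M. M\"ott\"onen and M. M. Salomaa, Quantum circuits with uniformly controlled one-qubit gates, Phys. Rev. A 71, 052330 (2005); arXiv:quant-ph/0410066.
\bibitem{burg} D. Burgarth, K. Maruyama, M. Murphy, S. Montangero, T. Calarco, F. Nori and M. B. Plenio, Scalable quantum computation via local control of only two qubits, arXiv:0905.3373 (2009).
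\bibitem{dal} D. D'Alessandro, Uniform finite generation of compact Lie groups, Systems Control Lett. 47 (2002).
\bibitem{fgg} E. Farhi, J. Goldstone and S. Gutmann, A quantum approximate optimization algorithm, arXiv:1411.4028 (2014).
\bibitem{ft} J. Fitzsimons and J. Twamley, Globally controlled quantum wires for perfect qubit transport, mirroring and computing, arXiv:quant-ph/0601120 (2006).
\bibitem{hs} F. C. Hennie and R. E. Stearns, Two-tape simulation of multitape Turing machines, J. ACM 13 (1966).
\bibitem{jpv} M. Junge, J. Pollack and L. Visser, Universal computation with magic Hamiltonians, arXiv:2609.14757 (2026).
\bibitem{js} V. Jurdjevic and H. J. Sussmann, Control systems on Lie groups, J. Differential Equations 12 (1972).
\bibitem{lsm} E. Lieb, T. Schultz and D. Mattis, Two soluble models of an antiferromagnetic chain, Ann. Phys. 16 (1961).
\bibitem{lloyd93} S. Lloyd, A potentially realizable quantum computer, Science 261, 1569--1571 (1993).
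\bibitem{lloyd} S. Lloyd, Quantum approximate optimization is computationally universal, arXiv:1812.11075 (2018).
\bibitem{lm} S. Lloyd and R. Maity, Efficient implementation of unitary transformations, arXiv:1901.03431 (2019).
\bibitem{menta} R. Menta, L. Bassman Oftelie, A. Abedi, F. Cioni, M. Polini, S. Lloyd, F. Caravelli and V. Giovannetti, Quantum error correction with global control, arXiv:2608.05821 (2026).
\bibitem{mbz} M. E. S. Morales, J. D. Biamonte and Z. Zimbor\'as, On the universality of the quantum approximate optimization algorithm, arXiv:1909.03123 (2019).
\bibitem{php} C. A. Pattison, J. Haah and J. Preskill, Fault-tolerant quantum processor with minimal external control, arXiv:2611.23919 (2026).
\bibitem{pf} N. Pippenger and M. J. Fischer, Relations among complexity measures, J. ACM 26 (1979).
\bibitem{rauss} R. Raussendorf, Quantum computation via translation-invariant operations on a chain of qubits, arXiv:quant-ph/0505122 (2005).
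\bibitem{tsv} B. Tsvelikhovskiy, Circuit synthesis for variational quantum algorithms: the depth of algebra and geometry, arXiv:2610.22689 (2026).
\bibitem{vien} G. X. Viennot, Heaps of pieces, I: basic definitions and combinatorial lemmas, Lecture Notes in Math. 1234, Springer (1986).
\end{thebibliography}

\end{document}
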